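\documentclass[oneside,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[lem]{Problem}
\newtheorem{exa}[lem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wh}{\widehat}

\title[Bass--Quillen for groups with bad reduction]{On the Bass--Quillen conjecture\\ for groups with bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

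\begin{document}

\begin{abstract}
Let $D$ be the ring of integers of a number field, and let $A$ be a smooth $D$-algebra.
Let $\cG$ be any flat affine $D$-group of finite type whose generic fiber is an isotropic simply connected simple group.
We show that Zariski-locally trivial $\cG$-torsors over $A[x_1,\ldots,x_n]$ are extended from $A$.
The same holds for parahoric models of strictly isotropic reductive groups. For the other models of such groups
we identify the obstruction, which is abelian. As applications, we obtain a strong approximation theorem for
polynomial rings and a Serre-type theorem for quadratic forms of odd square-free determinant over $\ZZ[x_1,\ldots,x_n]$.
\end{abstract}

\maketitle

\section{Introduction}

The Bass--Quillen conjecture~\cite{Ba,Q} predicts that vector bundles over a polynomial ring $A[x_1,\ldots,x_n]$
come from $A$ whenever $A$ is regular. Its version for torsors makes the same prediction for Zariski-locally trivial
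torsors under a strictly isotropic reductive group scheme. Over a field, a reductive group is called strictly isotropic if
all simple factors of its adjoint group are isotropic. Following the work of M.~S. Raghunathan~\cite{Ra} and of
A.~Asok, M.~Hoyois and M.~Wendt~\cite{AHW}, this version was proved for regular rings containing a field by
A.~Stavrova~\cite{St22}. For rings $A$ that are geometrically regular over a Dedekind domain $D$, it is due to
N.~Guo and F.~Liu~\cite{GL} if the group is defined over $D$, and to F.~Liu~\cite{Liu} in general.
The survey~\cite{Ce} has further references.

These theorems require all fibers of the group scheme to be reductive. However, a semisimple group over a number field
usually has no reductive model over the ring of integers, and automorphism groups of lattices or orders degenerate at the
primes dividing the discriminant. Let $K$ be the fraction field of $D$. By a \emph{model} of a $K$-group $G$ we mean a flat affine
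$D$-group of finite type with generic fiber $G$. A $D$-algebra is \emph{geometrically regular} if it is Noetherian, flat,
and has geometrically regular fibers.

\begin{prob}\label{prob}
Let $G$ be a strictly isotropic reductive $K$-group, and let $A$ be a geometrically regular $D$-algebra.
For which models $\cG$ of $G$ are all Zariski-locally trivial $\cG$-torsors over $A[x_1,\ldots,x_n]$ extended from $A$?
\end{prob}

The corresponding question about the Grothendieck--Serre conjecture was raised, for Bruhat--Tits models, by
E.~Bayer-Fluckiger and U.~First~\cite{BF}. We have not seen Problem~\ref{prob} in print, and we know of no general result on it
for non-reductive $\cG$, even when $A=D=\ZZ$. We prove the following theorem, in which $G^{sc}$ is the simply connected cover
of the derived group of $G$.

\begin{thm}\label{thm:main}
Let $D$ be a Dedekind domain whose residue fields at maximal ideals are perfect. Let $\cG$ be a smooth model of a strictly
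isotropic reductive $K$-group $G$. Assume that for each maximal ideal $\p$ of $D$ the maximal reductive quotient of
$(\cG_{D/\p})^0$ is strictly isotropic, and one of the following conditions holds:
\begin{itemize}
\item[(a)] $G$ is semisimple, and the degree of $G^{sc}\to G$ is invertible in $D/\p$;
\item[(b)] $\cG$ is parahoric at $\p$.
\end{itemize}
Then for every geometrically regular $D$-algebra $A$ and every $n\ge 1$ the pullback
$$
H^1_{Zar}(A,\cG)\to H^1_{Zar}(A[x_1,\ldots,x_n],\cG)
$$
is a bijection.
\end{thm}

If the residue fields are finite or algebraically closed, the reductive quotients are quasi-split, and the assumption on them is
automatic. For simply connected groups nothing is then required of the model, not even smoothness.

\begin{cor}\label{cor:all}
Assume that the residue fields of $D$ at maximal ideals are finite or algebraically closed, and that $G$ is a strictly isotropic
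simply connected semisimple $K$-group. Then the conclusion of Theorem~\ref{thm:main} holds for every model of $G$.
\end{cor}

Each of the three conditions on $G$ is needed here, see Example~\ref{exa}. When neither (a) nor (b) holds,
Theorem~\ref{thm:theta} identifies the obstruction at $\p$ with an abelian group, an analogue of the group of spinor genera
in the theory of Eichler and Kneser~\cite{Kn}. We do not treat imperfect residue fields, or regular $D$-algebras that are
not geometrically regular.

The proof also yields a strong approximation theorem for polynomial rings.

\begin{cor}\label{cor:sa}
Let $D$ and $A$ be as in Theorem~\ref{thm:main}, and let $\cG$ be a smooth model of a strictly isotropic simply connected
semisimple $K$-group. Let $I$ be a non-zero ideal of $D$. Then every element of $\cG((A/IA)[x_1,\ldots,x_n])$ that equals $1$ at the
origin lifts to $\cG(A[x_1,\ldots,x_n])$.
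\end{cor}

For instance, $SL_r(\ZZ[x_1,\ldots,x_n])\to SL_r((\ZZ/N)[x_1,\ldots,x_n])$ is onto for all $r\ge 2$. If $r\ge 3$, this follows from
Suslin's theorem on elementary generation~\cite{Su}. If $r=2$ and $n\ge2$, elementary generation fails~\cite{Co}.
Our last application extends the quadratic analogue of Serre's problem to forms that are not unimodular.

\begin{cor}\label{cor:quad}
Let $M$ be a symmetric matrix of size $r\ge 4$ over $\ZZ[x_1,\ldots,x_n]$ whose diagonal entries are divisible by $2$ and whose
determinant is an odd square-free integer. If $M(0)$ is isotropic over $\QQ$, then $M=g^tM(0)g$ for some
$g\in GL_r(\ZZ[x_1,\ldots,x_n])$.
\end{cor}

\section{Preliminaries}

We write $\x$ for $x_1,\ldots,x_n$. A torsor is generically trivial if it is trivial at all generic points of the base.

Throughout, $\cO$ is a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and perfect residue field $k$.
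For a flat Noetherian $\cO$-algebra $B$ we put $B_K=B[1/\pi]$, we denote by $\wh B$ the $\pi$-adic completion, and we put
$\wh B_K=\wh B[1/\pi]$ and $\wh K=\wh\cO_K$. If $B=A[\x]$ and $H$ is a group scheme, then
$$
H(B)_0,\qquad H(B_K)_0,\qquad H(\wh B)_0,\qquad H(\wh B_K)_0
$$
are the subgroups of elements that equal $1$ at $\x=0$.

\begin{lem}\label{lem:patch}\cite[Lemma 2.2.11]{BC}
Let $R\to R'$ be a flat homomorphism of Noetherian rings, and let $a\in R$ be a non-zero divisor with $R/aR\cong R'/aR'$.
Let $H$ be a flat affine $R$-group of finite type. Then giving an $H$-torsor over $R$ is equivalent to giving $H$-torsors over $R'$
and over $R_a$ together with an isomorphism between them over $R'_a$.
\end{lem}

Let $\cG$ be a model of $G$ over $\cO$. By Lemma~\ref{lem:patch}, every $\gamma\in G(\wh B_K)$ glues the trivial torsors over
$\wh B$ and $B_K$ to a $\cG$-torsor $E_\gamma$ over $B$, and
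\begin{equation}\label{eq:coset}
E_\gamma\cong E_{\gamma'}\iff \gamma'\in \cG(\wh B)\,\gamma\, G(B_K).
\end{equation}

Flat affine groups of finite type over a Dedekind domain are linear~\cite[1.4.5]{BrT}. Hence Quillen's patching theorem applies to them.

\begin{lem}\label{lem:quillen}\cite[Theorem 3.2.5]{AHW}
Let $\cG$ be a flat affine group of finite type over a Dedekind domain $D$, and let $A$ be a $D$-algebra. A $\cG$-torsor over $A[\x]$
is extended from $A$ as soon as its restriction to $A_\m[\x]$ is extended from $A_\m$ for each maximal ideal $\m$ of $A$.
\end{lem}

In equal characteristic we have the Grothendieck--Serre conjecture~\cite{FP,Pa} and the Bass--Quillen conjecture for
torsors~\cite[Corollary 5.5]{St22}. We use them in the following form.

\begin{thm}\label{thm:field}
Let $G$ be a strictly isotropic reductive group over a field $F$, and let $R$ be a regular $F$-algebra. Every generically trivial
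$G$-torsor over $R[\x]$ is Zariski-locally trivial and extended from $R$.
\end{thm}

A strictly isotropic group over a field has a pair of opposite parabolic subgroups that contain no simple factor of the group.
Their unipotent radicals $U^+$ and $U^-$ are isomorphic, as varieties, to affine spaces.

\begin{thm}\label{thm:KT}\cite[Lemma 64]{Ste}, \cite[Proposition 6.2]{BoT}
Let $G$ be a quasi-split simply connected semisimple group over a field $F$. For any pair $U^\pm$ as above, $G(F)$ is generated
by $U^+(F)$ and $U^-(F)$.
\end{thm}

Finally, we recall two constructions of models. Every model $\cG$ of a smooth $K$-group has a smoothening. This is a smooth model
$\cG'\to\cG$ with $\cG'(C)=\cG(C)$ for all smooth algebras $C$~\cite[\S 7.1, Theorem 5]{BLR}. The equality persists for geometrically
regular algebras $C$, since they are filtered colimits of smooth ones by Popescu's theorem~\cite[Tag 07GC]{SP}.

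Next, let $\cG$ be a smooth model over $D$, and let $0\ne c\in D$. The \emph{congruence model} $\cG^{(c)}$ is the dilatation of $\cG$
along the unit section modulo $c$. It is a smooth model, its fibers at the primes dividing $c$ are vector groups, and
$$
\cG^{(c)}(C)=\ker\bigl(\cG(C)\to\cG(C/cC)\bigr)
$$
for flat $D$-algebras $C$, see~\cite[\S 3.2]{BLR} and~\cite{MRR}. Over $\cO$, the groups $\cG^{(\pi^m)}(\wh B)$, $m\ge1$, form a
basis of neighborhoods of $1$ for the $\pi$-adic topology on $G(\wh B_K)$. For any model $\cG$, smooth or not, the subgroup
$\cG(\wh B)$ is open.

\section{The case of congruence models}

In this section $G$ is a strictly isotropic simply connected semisimple $K$-group, and $\cH$ is a smooth model of $G$ over $\cO$
whose closed fiber is a vector group. For any flat Noetherian $\cO$-algebra $B$, an $\cH$-torsor over $\wh B$ is trivial:
it has a section modulo $\pi$, and the section lifts by smoothness.

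\begin{thm}\label{thm:cong}
Let $A$ be a geometrically regular $\cO$-algebra. Every generically trivial $\cH$-torsor over $A[\x]$ that is trivial at $\x=0$
is trivial.
\end{thm}

We start with a Horrocks-type statement. The deformation argument in its proof is well known for reductive groups,
cf.~\cite[Proposition 3.1]{CF}. In that case the torsor has to be made trivial on the closed fiber first. For $\cH$ this is automatic.

\begin{lem}\label{lem:horrocks}
Let $B$ be a regular flat $\cO$-algebra, and let $E$ be a generically trivial $\cH$-torsor over $\PP^1_B$. Then the restriction
of $E$ to $\mathbb{A}^1_B$ is extended from $B$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:quillen} we may assume that $B$ is local, with maximal ideal $\m$ and residue field $\kappa$.
If $\pi\notin\m$, then Theorem~\ref{thm:field} applies. Let $\pi\in\m$.

Since $H^1(\PP^1_\kappa,\cO_{\PP^1})=0$ and $\cH_\kappa$ is a vector group, $E$ has a section over $\PP^1_\kappa$. The obstruction to
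lifting a section from $B/\m^i$ to $B/\m^{i+1}$ lies in
$$
H^1(\PP^1_\kappa,\cO_{\PP^1})\otimes_\kappa\mathrm{Lie}(\cH_\kappa)\otimes_\kappa\m^i/\m^{i+1}=0.
$$
By~\cite[Th\'eor\`eme 5.4.1]{EGA}, the resulting formal section is a section over $\PP^1_{B^*}$, where $B^*$ is the $\m$-adic
completion of $B$.

Let $E'$ be the pullback to $\PP^1_B$ of the restriction of $E$ to the zero section. As $\cH$ is affine, we have
$\cH(\PP^1_C)=\cH(C)$ for every $B$-algebra $C$. Hence over $\PP^1_C$ there is at most one isomorphism $E\cong E'$ that is the identity
along the zero section. There is one for $C=B^*$. By uniqueness and faithfully flat descent it is defined over $B$.
\end{proof}

In the next lemma we approximate the unipotent factors of a gluing element. This technique goes back to G.~Harder~\cite{Ha}.
It is combined with the inversion of monic polynomials in~\cite[\S 3]{St25}, for split groups.

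\begin{lem}\label{lem:poly}
Assume that $G_{\wh K}$ is quasi-split. Let $V\supseteq\cO$ be a discrete valuation ring with uniformizer $\pi$ and arbitrary residue
field, and let $n\ge 0$. Then every generically trivial $\cH$-torsor $E$ over $B=V[x_1,\ldots,x_n]$ is trivial.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:field}, $E$ is trivial over $B_K$. Thus $E=E_\gamma$ for some $\gamma\in G(\wh B_K)$.
Let $W=B_{(\pi)}$, and consider the field $F=\wh W_K$. It contains $\wh K$, so $G_F$ is quasi-split. Choose $U^\pm$ over $K$.
By Theorem~\ref{thm:KT}, $\gamma$ is a product of elements of $U_1(F),\ldots,U_l(F)$, where each $U_i$ is $U^+$ or $U^-$. Hence
$$
\Omega=\Bigl\{(u_1,\ldots,u_l)\in\prod_i U_i(F)\ :\ \gamma\,(u_1\cdots u_l)^{-1}\in\cH(\wh W)\Bigr\}
$$
is a non-empty open subset of an affine space over $F$. Since $W_K$ is dense in $F$, the set $\Omega$ contains a point with coordinates in
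$(B_{f_0})_K$ for some $f_0\in B\setminus\pi B$. Let $f\in B$ be any polynomial with $f\equiv f_0\pmod\pi$. The rings $B_f$ and
$B_{f_0}$ have the same closure in $\wh W$, so $\Omega$ also contains a point with coordinates in $(B_f)_K$.
Let $e\in G((B_f)_K)$ be the corresponding product. The map $B_f/\pi B_f\to W/\pi W$ is injective, and therefore
$$
\gamma e^{-1}\in G\bigl((\wh{B_f})_K\bigr)\cap\cH(\wh W)=\cH(\wh{B_f}).
$$
By~\eqref{eq:coset}, $E$ is trivial over $B_f$. If $n=0$, then $f$ is a unit, and we are done.

Let $n\ge1$. After a substitution $x_i\mapsto x_i+x_n^{N_i}$, $i<n$, and after multiplying $f_0$ by a unit of $V$, the reduction of $f_0$
is monic in $x_n$. Then we can take $f$ monic in $x_n$. Gluing $E$ to the trivial torsor on the complement of $\{f=0\}$, we extend $E$ to
the projective line over $V[x_1,\ldots,x_{n-1}]$. By Lemma~\ref{lem:horrocks}, $E$ is the pullback of $E|_{x_n=0}$. The latter torsor
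becomes trivial after inverting $\pi$, so it is trivial by induction on $n$.
\end{proof}

For a regular flat $\cO$-algebra $A$, let $N(A)$ be the set of isomorphism classes of generically trivial $\cH$-torsors over $A[x]$
that are trivial at $x=0$. By Theorem~\ref{thm:field}, such torsors are trivial over $A_K[x]$. By Lemma~\ref{lem:quillen}, we have
$N(A)=1$ if $N(A_\m)=1$ for all maximal ideals $\m$.

We pass from polynomial rings to smooth algebras by the methods of M.~Roitman~\cite{Ro} and H.~Lindel~\cite{Li}.
The use of a Milnor square in the first step follows~\cite{Liu}.

\begin{lem}\label{lem:lindel}
Assume that $G_{\wh K}$ is quasi-split. Then $N(A)=1$ for every geometrically regular $\cO$-algebra $A$.
\end{lem}
\begin{proof}
Let $E\in N(A)$. Assume first that $A$ is a localization of $B=\cO[y_1,\ldots,y_d]$. Spreading out, we may take $A=B_f$. Consider the ring
$$
B_f[x]\times_{B_f}B=B+xB_f[x]=\bigcup_{j\ge0}B[x/f^j].
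$$
By Milnor patching~\cite[Th\'eor\`eme 2.2]{Fe}, $E$ and the trivial torsor over $B$ glue to a torsor over this ring. It descends to some
$B[x/f^j]$, which is a polynomial ring over $\cO$ whose localization at $f$ is $B_f[x]$. By Lemma~\ref{lem:poly}, $E$ is trivial.

In general, $E$ and its trivializations over $A_K[x]$ and at $x=0$ are defined over a smooth $\cO$-algebra, by Popescu's theorem.
So we may assume that $A$ is a local ring of a smooth $\cO$-algebra, and we use induction on $\dim A$.
If $\pi\in A^\times$, there is nothing to prove. If $A/\pi A$ is a field, we apply Lemma~\ref{lem:poly} with $V=A$.

Let $\bar A=A/\pi A$ have dimension $m\ge1$. Since $k$ is perfect, there are $t_1,\ldots,t_s,z\in\bar A$ such that the $t_i$ give a
separating transcendence basis of the residue field over $k$, and $z$ generates the residue field over $k(t)=k(t_1,\ldots,t_s)$. Let
$\chi$ be the minimal polynomial of the residue of $z$ over $k(t)$. Adding a regular parameter to $z$ if necessary, we may assume that
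$\chi(z)$ belongs to a regular system of parameters $\chi(z),y_2,\ldots,y_m$ of $\bar A$. Lifts of the $t_i$, $z$, $y_j$ to $A$ define a local
homomorphism $A_0\to A$, where $A_0$ is a localization of a polynomial ring over $\cO$. These regular local rings have the same dimension
and the same residue field, and the maximal ideal $\m_0$ of $A_0$ generates that of $A$. Hence $A$ is essentially \'etale over $A_0$, and
$$
A\cong\bigl(A_0[w]/(\theta)\bigr)_{(\m_0,w)},\qquad a:=\theta(0)\in\m_0,\quad\theta'(0)\in A_0^\times .
$$
Then $aA=wA$, so $A_0/aA_0\cong A/aA$. If $a=0$, then $A=A_0$, and this case is settled.

Let $a\neq0$. By induction, $E$ is trivial over $A_a[x]$.Choose a trivialization that agrees at $x=0$ with a trivialization of $E|_{x=0}$ over $A$. By Lemma~\ref{lem:patch} it glues $E$ and
the trivial torsor over $(A_0)_a[x]$ to an element of $N(A_0)$. Since $N(A_0)=1$, the torsor $E$ is trivial.
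\end{proof}

It remains to remove the assumption on $G_{\wh K}$. As in~\cite{FP}, we glue torsors along a finite \'etale divisor in the projective line.

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
The given torsor is trivial over $A_K[\x]$, and polynomial rings over $A$ are geometrically regular. By induction on $n$, it suffices
to prove that $N(A)=1$.

Since $k$ is perfect, $G$ becomes quasi-split over a finite unramified extension of $\wh K$, by the theorems of Lang and
Steinberg~\cite[5.1.1]{BrT}. In view of Lemma~\ref{lem:lindel}, we may assume that the degree of this extension is at least $2$.
Write its residue field as $k[y]/(\bar\phi)$, where $\phi\in\cO[y]$ is monic. Then $\cO'=\cO[y]/(\phi)$ is a discrete valuation ring,
finite \'etale over $\cO$, and Lemma~\ref{lem:lindel} applies over $\cO'$. Thus every $E\in N(A)$ becomes trivial over $A'[x]$,
where $A'=A\otimes_\cO\cO'$.

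Put $B=A[x]$, and let $Y\subset\PP^1_B$ be the divisor $\phi(y)=0$. Since $\bar\phi$ has no roots in $k$, the elements $\phi(0)$ and
$\phi(1)$ are units. The function
$$
\psi=\phi(1)\,y/\phi(y)
$$
is regular on $\PP^1_B\setminus Y$, and $\psi(0)=0$, $\psi(1)=1$. Let $E'$ be the pullback of $E$ along the $A$-morphism
$\PP^1_B\setminus Y\to\Spec A[x]$ given by $x\mapsto\psi x$. It is trivial after inverting $\pi$.

Let $\Lambda$ be the $\phi$-adic completion of $B[y]$. Since $\cO'$ is \'etale over $\cO$, the map $\cO'\to\Lambda/\phi\Lambda$ lifts
to $\Lambda$. Consequently, the homomorphism $A[x]\to\Lambda[1/\phi]$, $x\mapsto\psi x$, factors through $A'[x]$, and $E'$ is trivial over
$\Lambda[1/\phi]$. By Lemma~\ref{lem:patch}, $E'$ extends to $\PP^1_B$. Lemma~\ref{lem:horrocks} now gives
$E=E'|_{y=1}\cong E'|_{y=0}$. The last torsor is the pullback of $E|_{x=0}$, which is trivial.
\end{proof}

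\begin{cor}\label{cor:dense}
Let $A$ be a geometrically regular $\cO$-algebra, and let $B=A[\x]$. Then the image of $G(B_K)_0$ is dense in $G(\wh B_K)_0$.
\end{cor}
\begin{proof}
Choose a smooth model $\cG$ of $G$, and put $\cH=\cG^{(\pi^m)}$, $m\ge1$. For $\gamma\in G(\wh B_K)_0$, the $\cH$-torsor $E_\gamma$ is trivial by
Theorem~\ref{thm:cong}. Thus $\gamma=hg$ with $h\in\cH(\wh B)$ and $g\in G(B_K)$. Since $h(0)g(0)=1$, we have
\begin{equation}\label{eq:norm}
\gamma=\bigl(h\,h(0)^{-1}\bigr)\bigl(g(0)^{-1}g\bigr)\in\cH(\wh B)_0\,G(B_K)_0 .
\end{equation}
This holds for every $m$, and the claim follows.
\end{proof}

\section{The case of arbitrary models}

From now on $G$ is a strictly isotropic reductive $K$-group, and $\rho\colon G^{sc}\to G$ is the natural homomorphism.
Until the proof of Theorem~\ref{thm:main}, $\cG$ is a model of $G$ over $\cO$, the $\cO$-algebra $A$ is geometrically regular, and $B=A[\x]$.

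The commutator map $G\times G\to G$ lifts to a morphism $G\times G\to G^{sc}$ that is trivial on $G\times\{1\}$. Therefore
$\rho(G^{sc}(\wh B_K)_0)$ contains $[G(\wh B_K),G(\wh B_K)_0]$, and
$$
\Theta(B,\cG)=G(\wh B_K)_0\Big/\Bigl(\cG(\wh B)_0\cdot\rho\bigl(G^{sc}(\wh B_K)_0\bigr)\Bigr)
$$
is an abelian group. Corollary~\ref{cor:dense} now plays the part that strong approximation plays in the theory of spinor genera~\cite{Kn}.

\begin{thm}\label{thm:theta}
The rule $\gamma\mapsto E_\gamma$ induces a bijection from $\Theta(B,\cG)$ to the set of isomorphism classes of $\cG$-torsors over $B$
that are trivial over $B_K$, over $\wh B$, and at $\x=0$.
\end{thm}
\begin{proof}
Given such a torsor, we can choose its trivializations over $B_K$ and $\wh B$ so that both extend a fixed trivialization at $\x=0$.
So it has the form $E_\gamma$ with $\gamma\in G(\wh B_K)_0$. Conversely, every such $E_\gamma$ has the three properties.

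Let $\gamma,\gamma'\in G(\wh B_K)_0$ have the same class in $\Theta(B,\cG)$. Then $\gamma'=h\gamma\rho(\delta)$ with
$h\in\cG(\wh B)_0$ and $\delta\in G^{sc}(\wh B_K)_0$. By Corollary~\ref{cor:dense} we can write $\delta=\varepsilon g$, where
$g\in G^{sc}(B_K)$ and $\varepsilon$ is so close to $1$ that $\gamma\rho(\varepsilon)\gamma^{-1}\in\cG(\wh B)$. Then
$$
\gamma'=h\bigl(\gamma\rho(\varepsilon)\gamma^{-1}\bigr)\,\gamma\,\rho(g),
$$
and $E_\gamma\cong E_{\gamma'}$ by~\eqref{eq:coset}.

Now assume that $E_\gamma\cong E_{\gamma'}$, that is, $\gamma'=h\gamma g$ with $h\in\cG(\wh B)$ and $g\in G(B_K)$. Then $h(0)g(0)=1$, and
$$
\gamma'=\bigl(h\,h(0)^{-1}\bigr)\cdot\bigl(h(0)\gamma h(0)^{-1}\bigr)\cdot g_0,\qquad g_0=g(0)^{-1}g\in G(B_K)_0 .
$$
The product of the first two factors has the same class as $\gamma$. So it is enough to lift $g_0$ to $G^{sc}(B_K)_0$.
The image of $g_0$ in the torus $G/\rho(G^{sc})$ is trivial, because $A_K$ is reduced. Hence $\rho^{-1}(g_0)$ is an fppf torsor over
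$A_K[\x]$ under the group of multiplicative type $\ker\rho$. Since $A_K$ is regular, such torsors are extended from
$A_K$~\cite[Lemma 2.4]{CTS}. Thus $\rho^{-1}(g_0)$ has a section that equals $1$ at $\x=0$.
\end{proof}

To show that $\Theta(B,\cG)$ vanishes under the assumptions of Theorem~\ref{thm:main}, we need some properties of the ring $\wh B$.

\begin{lem}\label{lem:pic}
Let $L$ be a finite extension of $\wh K$ with ring of integers $\cO_L$ and uniformizer $\varpi$. Put $C=\wh B\otimes_{\wh\cO}\cO_L$ and
$C_L=C[1/\varpi]$.
\begin{itemize}
\item[(i)] The ring $C$ is regular, and every connected component of $\Spec C_L$ meets the locus $\x=0$.
\item[(ii)] A line bundle over $C_L$ that is trivial at $\x=0$ is trivial. A unit of $C_L$ that equals $1$ at $\x=0$ belongs to $1+\varpi C$.
\item[(iii)] Let $T$ be a $\wh K$-torus, and let $\cT^0$ be the identity component of its N\'eron model. If $L/\wh K$ is unramified, then
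$T(C_L)_0=\cT^0(C)_0$.
\end{itemize}
\end{lem}
\begin{proof}
The ring $C$ is $\varpi$-adically complete, $\varpi$ is a non-zero divisor, and $C/\varpi C=\bar A_L[\x]$, where
$\bar A_L=A\otimes_\cO\cO_L/\varpi\cO_L$ is regular. Hence $C$ is regular. It is a product of domains indexed by the connected components
of $\Spec\bar A_L$, and $\varpi$ is a prime element in each of them. This gives (i).

It also follows that $\Pic(C_L)=\Pic(C)=\Pic(\bar A_L[\x])=\Pic(\bar A_L)$. The same equalities hold for $n=0$, which proves the first
claim of (ii). On each component, a unit of $C_L$ is a power of $\varpi$ times a unit of $C$, and the units of $\bar A_L[\x]$ are constant.
This proves the second claim.

Since (i) holds for all $L$, the algebra $\wh B$ is geometrically regular over $\wh\cO$. If $L/\wh K$ is unramified, then so is $C$.
Let $\cT$ be the N\'eron model of $T$, which is locally of finite type~\cite[\S 10.1]{BLR}. Popescu's theorem and the N\'eron property give
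$T(C_L)=\cT(C)$. A point that equals $1$ at $\x=0$ lands in $\cT^0$, because every connected component of $\Spec(C/\varpi C)$ meets $\x=0$.
\end{proof}

We say that $\cG$ is parahoric if $\cG_{\wh\cO}$ is the connected Bruhat--Tits group scheme of a facet in the building of $G_{\wh K}$.
Reductive models are parahoric. We use only the following property of parahoric models~\cite[4.6, 5.1.12, 5.2]{BrT}.
There is a maximal torus $T\subseteq G_{\wh K}$ such that $T$ lies in a Borel subgroup over a finite unramified extension of $\wh K$, and
the inclusion of $T$ extends to a homomorphism $\cT^0\to\cG_{\wh\cO}$.

\begin{lem}\label{lem:vanish}
One has $\Theta(B,\cG)=1$ in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is semisimple, and the degree of $\rho$ is invertible in $\cO$;
\item[(b)] $\cG$ is parahoric.
\end{itemize}
\end{lem}
\begin{proof}
Let $\gamma\in G(\wh B_K)_0$. We keep the notation of Lemma~\ref{lem:pic}.

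In case (a), $Q=\rho^{-1}(\gamma)$ is a torsor under $\ker\rho$ with a distinguished section at $\x=0$. Choose a finite Galois extension
$L/\wh K$ over which $\ker\rho$ is a product of groups $\mu_r$ with $r\in\cO^\times$. By Lemma~\ref{lem:pic}(ii) and Hensel's lemma, the
units of $C_L$ that equal $1$ at $\x=0$ are $r$-th powers. Together with the statement on line bundles and the Kummer sequence, this shows
that $Q$ is trivial over $C_L$. By Lemma~\ref{lem:pic}(i), it has a unique section over $C_L$ that extends the distinguished one.
This section is Galois invariant, so $\gamma\in\rho(G^{sc}(\wh B_K)_0)$.

In case (b), take $T$ as above, and let $S=\rho^{-1}(T)$. This is a maximal torus of $G^{sc}_{\wh K}$. The map $T\times G^{sc}\to G$,
$(t,g)\mapsto t\rho(g)$, is an $S$-torsor. Let $Q$ be its pullback along $\gamma$, with the distinguished section $(1,1)$ at $\x=0$.

Choose a finite unramified Galois extension $L/\wh K$ over which $S$ lies in a Borel subgroup. The absolute Galois group of $L$ permutes the
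fundamental weights, so $S_L$ is a product of tori $R_{L_i/L}\mathbb{G}_m$. Thus $H^1(C_L,S)=\prod_i\Pic(C_{L_i})$, and $Q$ is trivial over $C_L$ by
Lemma~\ref{lem:pic}(ii). Choose a section over $C_L$ that extends the distinguished one. Its Galois cocycle takes values in
$S(C_L)_0=\cS^0(C)_0$, where $\cS^0$ is the identity component of the N\'eron model of $S$. Hence $Q$ extends to an $\cS^0$-torsor
$\mathcal{Q}$ over $\wh B$.

Since $k$ is perfect, the closed fiber of $\cS^0$ is the product of a torus and a split unipotent group.
Modulo $\pi$ the cocycle has trivial torus component, because $\bar A_L$ is reduced. So $\mathcal{Q}$ is trivial modulo $\pi$, and by
smoothness it is trivial. We conclude that $\gamma=t\rho(g)$ with $g\in G^{sc}(\wh B_K)_0$ and $t\in T(\wh B_K)_0$.
By Lemma~\ref{lem:pic}(iii), $t\in\cT^0(\wh B)_0\subseteq\cG(\wh B)_0$.
\end{proof}

\begin{exa}\label{exa}
Let $A=\cO=\ZZ_{(p)}$ and $n=1$. In the following three cases $\gamma$ is not in the closure of $G(\QQ[x])_0$.
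\begin{itemize}
\item[(1)] $G=\mathbb{G}_m$ and $\gamma=1+px$. Here $G(\QQ[x])_0=1$.
\item[(2)] $G$ is the group of Hamilton quaternions of norm $1$, and $\gamma=(1+ipx)/(1-ipx)$. Again $G(\QQ[x])_0=1$.
\item[(3)] $G=PGL_p$ and $\gamma=\diag(1+px,1,\ldots,1)$. The image of $SL_p(\wh B_K)$ is an open subgroup that contains $G(\QQ[x])_0$. It does not
contain $\gamma$, since the $p$-th power of a unit of $\wh B$ is constant modulo $p^2$.
\end{itemize}
By~\eqref{eq:norm}, $E_\gamma$ is non-trivial as a torsor under a sufficiently deep congruence model. It is trivial at $x=0$, so it is not
extended. In each case $\gamma\in G(\QQ[x]_f)$ for some $f\equiv1\pmod p$. Hence $E_\gamma$ is trivial on the open sets $\{p\ne0\}$ and
$\{f\ne0\}$, which cover $\Spec\cO[x]$.
\end{exa}

The last ingredient concerns the closed fiber.

\begin{lem}\label{lem:fiber}
Assume that $\cG$ is smooth, that the maximal reductive quotient of $(\cG_k)^0$ is strictly isotropic, and that $A$ is local with
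$\pi\notin A^\times$. Let $E$ be a $\cG$-torsor over $B$ whose restriction $\bar E$ to $B/\pi B$ is generically trivial. Then $E$ is trivial
over $\wh B$.
\end{lem}
\begin{proof}
Put $H=(\cG_k)^0$. The quotient $\bar E/H$ is finite \'etale over the regular domain $B/\pi B$, so the image of a generic section of $\bar E$
extends to a section of $\bar E/H$. Hence $\bar E$ is induced from a generically trivial $H$-torsor $E'$. Let $R$ be the unipotent radical of $H$.
By Theorem~\ref{thm:field}, the torsor $E'/R$ is Zariski-locally trivial and extended from the local ring $A/\pi A$, so it is trivial.
Thus $E'$ is induced from an $R$-torsor. The latter is trivial, since $R$ is split unipotent and the base is affine.
By smoothness, a section of $\bar E$ lifts to $\wh B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pullback is injective, since evaluation at $\x=0$ is a left inverse. Let $E$ be a Zariski-locally trivial $\cG$-torsor over $B=A[\x]$.
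To show that $E$ is extended, we may assume by Lemma~\ref{lem:quillen} that $A$ is local. Then $E|_{\x=0}$ is trivial.

Let $\p$ be the preimage in $D$ of the maximal ideal of $A$. If $\p=0$, we apply Theorem~\ref{thm:field}. Otherwise put $\cO=D_\p$. The torsor $E$ is
trivial over $B_K$ by Theorem~\ref{thm:field}, and over $\wh B$ by Lemma~\ref{lem:fiber}. By Theorem~\ref{thm:theta} and
Lemma~\ref{lem:vanish}, it is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
A model $\cG$ is smooth outside finitely many maximal ideals. Let $\cG'$ be its smoothening at these ideals. The groups $\cG$ and $\cG'$ define
the same Zariski sheaves on $\Spec A$ and on $\Spec A[\x]$, and Theorem~\ref{thm:main} applies to $\cG'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sa}]
Choose $0\ne c\in I$, and let $B^*$ be the $c$-adic completion of $B=A[\x]$. By the Chinese remainder theorem and smoothness, the given element
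lifts to some $\gamma\in\cG(B^*)$, and we may assume that $\gamma(0)=1$. Put $\cH=\cG^{(c)}$. By Lemma~\ref{lem:patch}, $\gamma$ glues the
trivial $\cH$-torsors over $B^*$ and $B_c$ to a torsor $E$ over $B$, which is trivial at $\x=0$.

For every maximal ideal $\m$ of $A$, the torsor $E$ is trivial over $A_\m[\x]$. This is clear if $c\notin\m$, and follows from
Theorem~\ref{thm:cong} if $c\in\m$. By Lemma~\ref{lem:quillen}, $E$ is trivial. Thus $\gamma=hg$ with $h\in\cH(B^*)$ and $g\in\cG(B_c)$.
The elements $g$ and $h^{-1}\gamma$ glue to an element of $\cG(B)$ that is congruent to $\gamma$ modulo $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
We use a theorem of M.~Ojanguren~\cite{Oj}: over a field $F$ of characteristic not $2$, a non-degenerate quadratic space over $F[\x]$ that is
isotropic at $\x=0$ is extended from $F$. In particular, there is an isometry $\alpha\colon M\to M(0)$ over $\QQ[\x]$.

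Let $G$ be the special orthogonal group of $M(0)$ over $\QQ$, and let $\cG$ be its closure in $GL_r$ over $\ZZ$. The group $G$ is semisimple and strictly isotropic,
and $\rho$ has degree $2$. The model $\cG$ is reductive over $\ZZ_{(2)}$.

Fix a prime $p$, and put $\cO=\ZZ_{(p)}$, $B=\cO[\x]$. We claim that there is an isometry $\beta\colon M\to M(0)$ over $\wh B$.

Let $p=2$. The isometries $M\to M(0)$ form a generically trivial torsor under the orthogonal group, which is an extension of $\ZZ/2$ by $\cG$.
As in Lemma~\ref{lem:fiber}, this torsor is induced from a generically trivial $\cG$-torsor. The latter is trivial over $B_{(2)}$ by the
Grothendieck--Serre conjecture for discrete valuation rings~\cite{Ni,Gu}. The claim follows from Lemma~\ref{lem:fiber}.

Let $p$ be odd. If $p\nmid\det M$, put $M_1=M$. If $p\mid\det M$, then $\det M$ does not lie in the square of any maximal ideal of $B$
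containing $p$. So $M$ has constant corank $1$ modulo $p$, and over $\wh B$ we have $M\cong M_1\perp\langle pu\rangle$ with $M_1$ non-degenerate
and $u\in\wh B^\times$. By Lemma~\ref{lem:pic}(ii), $u/u(0)$ is a square. In both cases $M_1$ has rank at least $3$, so $M_1(0)$ is isotropic
modulo $p$. By Ojanguren's theorem and Hensel's lemma, $M_1\cong M_1(0)$ over $\wh B$. The claim is proved.

We may assume that $\alpha$ and $\beta$ equal the identity at $\x=0$. Then $\gamma=\beta\alpha^{-1}$ belongs to $G(\wh B_K)_0$.
By Theorem~\ref{thm:theta} and Lemma~\ref{lem:vanish}, we have $\gamma=hg$ with $h\in\cG(\wh B)$ and $g\in G(B_K)$. Normalizing as
in~\eqref{eq:norm}, we may assume that $h(0)=g(0)=1$. Then $h^{-1}\beta=g\alpha$ is an isometry $M\to M(0)$ over $\ZZ_{(p)}[\x]$ that equals the
identity at $\x=0$.

As $p$ varies, these isometries spread out to an open cover of $\Spec\ZZ$. Their ratios define a $\cG$-torsor over $\ZZ[\x]$, which is trivial at
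$\x=0$ and over each $\ZZ_{(p)}[\x]$. By Lemma~\ref{lem:quillen} it is trivial, and a section of it is an isometry over $\ZZ[\x]$.
\end{proof}

\end{document}
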